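\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Natural Number Objects in Higher Toposes via Backward Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
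\keywords{elementary higher toposes, natural number objects, descent}
\subjclass[2020]{03G30, 18B25, 18N60, 55U35}

\begin{document}

\begin{abstract}
We give a short proof of Rasekh's theorem that an elementary $(\infty,1)$-topos has a natural number object, and that the definitions of Lawvere, Freyd and Peano agree in it. The main point is that every endomorphism acts invertibly on its backward orbits, so that the universal property of the loop space of the circle already provides recursion. This replaces the order relation and the families of partial maps of earlier proofs by one pullback square. The argument uses only finite limits, finite colimits with descent, and exponentials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History \& Motivation}
The finite sets form an elementary topos, so in ordinary topos theory infinity has to be postulated. In homotopy theory it comes for free: the circle is a finite colimit of points, and its loop space is $\mathbb{Z}$. Rasekh \cite{Ras21}, who credits Rijke and Shulman for the corresponding fact in homotopy type theory, turned this into a theorem. A finitely bicomplete, locally Cartesian closed $(\infty,1)$-category with a subobject classifier and descent has a natural number object, and the Lawvere, Freyd and Peano descriptions of such an object are equivalent.

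The difficulty is that the universal property of $\Omega S^1$ only lets us iterate \emph{automorphisms}, whereas a natural number object must iterate arbitrary endomorphisms of objects that need not be truncated. Rasekh first finds a Peano object using topos theory. Adapting an argument of Shulman, he then obtains recursion by assembling partial maps defined on finite cardinals, with the help of an internal object of contractibility.

Rose \cite{Ros20} showed in type theory that the subobject classifier can be avoided, and Sattler and W\"arn \cite{SW24} found a much shorter construction, which is the simplest earlier one that we know. Their direct proof cuts the integers into a negative, a middle and a positive part. It then defines subtraction and an order relation, forms the type of partial sections below each integer, and shows that restriction and extension of partial sections commute. The ``rolling rule'' for fixed points makes an induction over the integers possible, and the partial sections are assembled into a total one. A last step rectifies the result, since the middle part is not known to be a point. They also point out a gap in the proof in \cite{Ras21} that $\Omega S^1$ is $0$-truncated.

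We keep the cut of Sattler and W\"arn and replace what comes after it. Our proof has three steps.
\begin{enumerate}
\item An endomorphism acts invertibly on its backward orbits. Hence $\Omega S^1$ can iterate \emph{any} endomorphism, starting from a point that has a backward orbit (Lemma~\ref{lem:orbit}).
\item Any starting point can be given a backward orbit, by attaching the negative part of $\Omega S^1$. This yields the universal property of the nonnegative part (Proposition~\ref{prop:free}).
\item The same holds for the nonpositive part, and the two statements together force the middle part to be a point (Proposition~\ref{prop:point}).
\end{enumerate}
There is no order relation, arithmetic, partial map or rectification, and no dependent product other than an exponential. We work directly in the $(\infty,1)$-category, without an internal language, and these three steps never require a compatibility between two homotopies. The comparison with Freyd and Peano objects then takes one further lemma (Section~\ref{sec:compare}). That $\Omega S^1$ is $0$-truncated is not used, and comes out as a corollary (Section~\ref{sec:application}).

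\subsection{Background}
We assume only the basic theory of limits and colimits in $(\infty,1)$-categories \cite{Lur09}, and prove everything else that we use. Several ingredients are not new. The universal property of $\Omega S^1$ and the double cover argument are in \cite{Ras21}; for the former see also \cite{KvR19}. The cut is due to \cite{SW24}, as are the idea of proving that the nonnegative part is free on the middle part and the use of the rolling rule in this problem. A second construction in \cite{SW24} records finite histories of elements, indexed by varying types. Passing to infinite histories to make a map invertible is the \emph{natural extension} of ergodic theory \cite{Rok61}. Lemma~\ref{lem:initial} is a categorical form of the principle that induction implies initiality \cite{AGS17}. Our contribution is the deduction of recursion from the natural extension in the three steps above, together with the short comparison of the three definitions.

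\subsection{Notation \& Conventions}\label{subsec:conventions}
Throughout, $\E$ is a \emph{Cartesian closed} $(\infty,1)$-category with \emph{finite limits} and \emph{finite colimits} that satisfies \emph{descent} \cite[Section 6.1.3]{Lur09}. Descent means that for every finite diagram $F$, pulling back along the colimit cocone is an equivalence from $\E_{/\colim F}$ to the $(\infty,1)$-category of Cartesian natural transformations into $F$, with inverse given by taking colimits. The standing hypotheses of \cite{Ras21} include all of these, so our results apply to every elementary $(\infty,1)$-topos in the sense of that paper.

We write $1$ for the final object, call maps out of $1$ \emph{points}, and write $f\simeq g$ if the maps $f$ and $g$ are homotopic. Inclusions of summands are usually left implicit.

Let $\End(\E)=\Fun(\Delta^1/\partial\Delta^1,\E)$. Its objects are pairs $(X,u\colon X\to X)$. A morphism $(Y,v)\to(X,u)$ is a map $f\colon Y\to X$ with a homotopy $fv\simeq uf$, and it is \emph{Cartesian} if this square is a pullback. We write $X/u$ for the coequalizer of $\id_X$ and $u$. Descent will be used in two cases.
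\begin{enumerate}
\item[(D1)] Pullback gives an equivalence $\E_{/X\sqcup Y}\simeq\E_{/X}\times\E_{/Y}$. In particular, coproducts are stable under pullback, and the two inclusions into a coproduct are disjoint monomorphisms.
\item[(D2)] Pullback along $X\to X/u$ identifies $\E_{/(X/u)}$ with the full subcategory of $\End(\E)_{/(X,u)}$ spanned by the Cartesian morphisms. The inverse sends $(Y,v)$ to $Y/v$.
\end{enumerate}

For an object $B$, a \emph{$B$-algebra} is a triple $(X,b\colon B\to X,u\colon X\to X)$. These form the $(\infty,1)$-category $\Alg_B=\E_{B/}\times_\E\End(\E)$. A morphism $(X,b,u)\to(X',b',u')$ is a map $f\colon X\to X'$ with homotopies $fb\simeq b'$ and $fu\simeq u'f$, subject to no relation. The category $\Alg_B$ has finite limits, and the forgetful functor to $\E$ preserves them and detects equivalences. An \emph{algebra} is a $1$-algebra.

\section{Cutting the Loop Space of the Circle}\label{sec:circle}
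This section collects the two facts about $\Omega S^1$ that we need: its universal property, and a decomposition into three parts. Both are known, and we include the proofs.

\subsection{The Universal Property}
Let $S^1_\E=1/\id$ be the circle in $\E$, with its point $i\colon 1\to S^1_\E$. By (D2), pulling back along $i$ identifies $\E_{/S^1_\E}$ with the full subcategory of $\End(\E)$ on the pairs $(Y,v)$ with $v$ invertible.

\begin{definition}
Let $(Z,\sigma)$ be the pair corresponding to $i\colon 1\to S^1_\E$. Thus $Z=1\times_{S^1_\E}1$ is the loop object of the circle, and $\sigma$ is an automorphism of $Z$.
\end{definition}

\begin{proposition}\label{prop:Z}
There is a point $0$ of $Z$ with the following property. For every automorphism $v$ of an object $Y$ and every point $y$ of $Y$, there is a map $g\colon Z\to Y$ with $g0\simeq y$ and $g\sigma\simeq vg$, and any two such maps are homotopic.
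\end{proposition}

\begin{proof}
For $v$ invertible we have equivalences
\[
\Map_{\End(\E)}\big((Z,\sigma),(Y,v)\big)\simeq\Map_{/S^1_\E}(1,Y/v)\simeq\Map(1,Y),
\]
naturally in $(Y,v)$. By the Yoneda lemma, the composite is restriction along a point $0$ of $Z$. The claim follows by passing to path components.
\end{proof}

\subsection{The Double Cover and the Cut}
The double cover of the circle shows that $Z$ is infinite, in the following form.

\begin{lemma}\label{lem:double}
There is an equivalence $Z\simeq Z\sqcup Z$.
\end{lemma}

\begin{proof}
Let $\tau$ be the swap of $1\sqcup 1$ and let $C=(1\sqcup 1)/\tau$. By (D2), the fiber of $C\to S^1_\E$ over $i$ is $1\sqcup 1$. The functor $K\mapsto\colim_K 1$ from finite spaces to $\E$ preserves finite colimits, so $C$ is the image of the cycle with two vertices and two edges. That cycle is a circle, and in particular connected. Hence there is an equivalence $C\simeq S^1_\E$ under which both vertices $1\to C$ become homotopic to $i$. Factoring $i$ as a vertex followed by the covering map $C\to S^1_\E$, and using (D1), we get
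\[
Z\simeq(1\times_{S^1_\E}C)\times_C1\simeq(1\sqcup1)\times_C1\simeq Z\sqcup Z.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cut}
There is a decomposition $Z\simeq Z_-\sqcup B\sqcup Z_+$ such that $0$ lies in $B$ and $\sigma$ restricts to equivalences
\[
Z_-\xrightarrow{\ \simeq\ }Z_-\sqcup B,\qquad B\sqcup Z_+\xrightarrow{\ \simeq\ }Z_+.
\]
\end{proposition}

\begin{proof}
Let $T=T_-\sqcup T_0\sqcup T_+$ be a coproduct of three copies of $Z$. Lemma~\ref{lem:double} gives equivalences $T_-\to T_-\sqcup T_0$ and $T_0\sqcup T_+\to T_+$, whose coproduct is an automorphism $\theta$ of $T$. By Proposition~\ref{prop:Z} there is a map $g\colon Z\to T$ with $g\sigma\simeq\theta g$ that sends $0$ into $T_0$. Let $Z_-$, $B$, $Z_+$ be the preimages of $T_-$, $T_0$, $T_+$. They decompose $Z$ by (D1). Since $g\sigma\simeq\theta g$, the preimages of $Z_-\sqcup B$ and $Z_+$ under the automorphism $\sigma$ are $Z_-$ and $B\sqcup Z_+$.
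\end{proof}

We fix such a decomposition and name its two halves.

\begin{definition}
Let $N=B\sqcup Z_+$ and $N'=Z_-\sqcup B$. Let $j\colon B\to N$ and $j'\colon B\to N'$ be the inclusions. Let $s\colon N\to N$ be the restriction of $\sigma$, and $s'\colon N'\to N'$ the restriction of $\sigma^{-1}$. We write $e\colon Z_-\to N'$ for the equivalence obtained by restricting $\sigma$.
\end{definition}

Thus $Z\simeq Z_-\sqcup N$, the map $(j,s)\colon B\sqcup N\to N$ is an equivalence, and $s'$ is $e^{-1}$ followed by the inclusion of $Z_-$ in $N'$.

\begin{remark}\label{rem:symmetry}
Propositions~\ref{prop:Z} and~\ref{prop:cut} remain true if we replace $\sigma$ by $\sigma^{-1}$ and interchange $Z_-$ and $Z_+$. For the first, note that $g\sigma^{-1}\simeq vg$ if and only if $g\sigma\simeq v^{-1}g$. We use nothing else about $Z$, so whatever we prove for $(N,j,s)$ also holds for $(N',j',s')$.
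\end{remark}

\section{Constructing a Lawvere Natural Number Object}\label{sec:construct}
We now state the main theorem and prove its existence part, by showing that $N$ is a natural number object.

\subsection{Statement and Outline}
We use the three definitions of \cite{Ras21}.

\begin{definition}
An algebra $(P,o,s)$ in $\E$ is
\begin{enumerate}
\item a \emph{Lawvere natural number object} if it is initial in $\Alg_1$, that is, if its space of morphisms to any algebra is contractible;
\item a \emph{Freyd natural number object} if $(o,s)\colon 1\sqcup P\to P$ is an equivalence and $P/s\simeq 1$;
\item a \emph{Peano natural number object} if $o$ and $s$ are disjoint monomorphisms, and every morphism of algebras $P'\to P$ that is a monomorphism in $\E$ is an equivalence.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\E$ be as in Subsection~\ref{subsec:conventions}. Then $\E$ has a Lawvere natural number object. Moreover, an algebra in $\E$ is a Lawvere natural number object if and only if it is a Freyd natural number object, if and only if it is a Peano natural number object.
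\end{theorem}

\begin{proof}
We will show that $(N,j,s)$ is the initial $B$-algebra (Proposition~\ref{prop:free}) and that $0\colon 1\to B$ is an equivalence (Proposition~\ref{prop:point}). Hence $(N,j0,s)$ is the initial algebra. The second assertion is Propositions~\ref{prop:forward} and~\ref{prop:backward}.
\end{proof}

It helps to see the argument for sets first. We are given $(X,b,u)$ and want the sequence $n\mapsto u^n(b)$, but may only iterate bijections. Enlarge $X$ by a tail leading to $b$:
\[
\cdots\longmapsto -2\longmapsto -1\longmapsto b\longmapsto u(b)\longmapsto u^2(b)\longmapsto\cdots.
\]
A backward orbit is a sequence $(y_0,y_1,\dots)$ with $u(y_{k+1})=y_k$. Applying $u$ to every term gives $(u(y_0),y_0,y_1,\dots)$, and deleting the first term undoes this. So $u$ is a bijection on backward orbits. We iterate it on $(b,-1,-2,\dots)$ and read off the first terms.

This looks circular, because sequences are indexed by natural numbers. However, any object with an endomorphism can serve as the index, as we show next.

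\subsection{Backward Orbits}

\begin{lemma}\label{lem:orbit}
Let $u\colon Y\to Y$, $t\colon I\to I$ and $h\colon I\to Y$ satisfy $uht\simeq h$, and let $x$ be a point of $I$. Then there is a map $g\colon Z\to Y$ with $g0\simeq hx$ and $g\sigma\simeq ug$.
\end{lemma}

\begin{proof}
Let $W=Y^I$. Let $\alpha,\beta\colon W\to W$ be postcomposition with $u$ and precomposition with $t$, so that $\alpha\beta\simeq\beta\alpha$. Form the pullback
\[
\begin{tikzcd}[column sep=large]
R \arrow[r,"\pi_2"] \arrow[d,"\pi_1"'] & W \arrow[d,"{(\beta,\id)}"] \\
W \arrow[r,"{(\id,\alpha)}"'] & W\times W.
\end{tikzcd}
\]
Comparing second coordinates gives $\pi_2\simeq\alpha\pi_1$.

The map $(\beta,\id)$ is the base change of the diagonal of $W$ along $\id\times\beta$. So $\pi_1$ is the base change of the diagonal along $(\id,\beta\alpha)$, which means that it is an equalizer of $\id$ and $\beta\alpha$. In the same way, $\pi_2$ is an equalizer of $\id$ and $\alpha\beta$. (This is the rolling rule.) As $\alpha\beta\simeq\beta\alpha$, the two equalizers are equivalent over $W$. Hence there is an \emph{automorphism} $\varphi$ of $R$ with
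\[
\pi_1\varphi\simeq\pi_2\simeq\alpha\pi_1.
\]

By hypothesis $h$, viewed as a point of $W$, is fixed by $\beta\alpha$. So it lifts along $\pi_1$ to a point $\tilde h$ of $R$. Proposition~\ref{prop:Z} gives $k\colon Z\to R$ with $k0\simeq\tilde h$ and $k\sigma\simeq\varphi k$. Put $g=\ev_x\pi_1k$, where $\ev_x\colon W\to Y$ is evaluation at $x$. Then $g0\simeq hx$ and
\[
g\sigma\simeq\ev_x\pi_1\varphi k\simeq\ev_x\alpha\pi_1k\simeq ug.\qedhere
\]
\end{proof}

\subsection{The Nonnegative Part is Free}
The following standard criterion reduces initiality to an existence statement.

\begin{lemma}\label{lem:initial}
Let $\C$ be an $(\infty,1)$-category with finite limits. If every morphism into an object $A$ has a section, then $A$ is initial.
\end{lemma}

\begin{proof}
Let $X$ be an object and $n\geq-1$. A map $S^n\to\Map(A,X)$ corresponds to a morphism $A\to X^{S^n}$, where $X^{S^n}$ is the limit of the constant diagram on the sphere. The base change of the diagonal $X\to X^{S^n}$ along this morphism has a section. So the morphism factors through the diagonal, and the original map is homotopic to a constant map. For $n=-1$ this says that $\Map(A,X)$ is nonempty, and for $n\geq 0$ that its homotopy groups vanish.
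\end{proof}

\begin{proposition}\label{prop:free}
The $B$-algebra $(N,j,s)$ is initial.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:initial} it suffices to find a section of a given morphism $p\colon(X,b,u)\to(N,j,s)$. We attach the negative part to $X$, by setting
\[
Y=Z_-\sqcup X,\qquad \hat p=\id\sqcup p\colon Y\to Z,\qquad h=\id\sqcup b\colon N'\to Y.
\]
Let $\hat u\colon Y\to Y$ be $he$ on $Z_-$ and $u$ on $X$. We have three identities.
\begin{itemize}
\item $\hat ph$ is the inclusion of $N'$ in $Z$, because $pb\simeq j$.
\item $\hat p\hat u\simeq\sigma\hat p$. On $Z_-$ this follows from the first identity, and on $X$ it is $pu\simeq sp$.
\item $\hat uhs'\simeq h$, because $s'$ lands in $Z_-$, where $h$ is the identity, so that $\hat uhs'\simeq hee^{-1}$.
\end{itemize}
By the third identity, Lemma~\ref{lem:orbit} applies with $(I,t,x)=(N',s',0)$. It gives $g\colon Z\to Y$ with $g0\simeq h0$ and $g\sigma\simeq\hat ug$. By the first two identities, $\hat pg$ fixes $0$ and commutes with $\sigma$. So $\hat pg\simeq\id_Z$ by Proposition~\ref{prop:Z}. It follows from (D1) that $g\simeq\id_{Z_-}\sqcup f$ for a map $f\colon N\to X$ with $pf\simeq\id_N$.

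Now restrict $g\sigma\simeq\hat ug$ to the two summands of $Z\simeq Z_-\sqcup N$, and recall that $X\to Y$ is a monomorphism. On $N$ we get $fs\simeq uf$. On $Z_-$ we get $(g|_{N'})e\simeq he$, so $g|_{N'}\simeq h$, and restricting further to $B$ gives $fj\simeq b$.

Thus $f$ underlies a morphism of $B$-algebras. The composite $pf$ is an equivalence in $\E$, hence in $\Alg_B$, and $f(pf)^{-1}$ is the required section.
\end{proof}

\subsection{The Middle Part is a Point}
It remains to apply Proposition~\ref{prop:free} in both directions.

\begin{proposition}\label{prop:point}
The point $0\colon 1\to B$ is an equivalence.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:free} and Remark~\ref{rem:symmetry}, both $N$ and $N'$ map to the $B$-algebra $(B,\id,\id)$. So there are maps $r\colon N\to B$ and $r'\colon N'\to B$ that restrict to the identity on $B$ and satisfy $rs\simeq r$ and $r's'\simeq r'$. Define $\rho\colon Z\to B$ to be $r'$ on $Z_-$ and $r$ on $N$. Its restriction to $N'$ is $r'$, since $r$ and $r'$ agree on $B$.

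We have $\rho\sigma\simeq\rho$. On $N$ this is $rs\simeq r$, and on $Z_-$ it is $r'e\simeq r's'e\simeq r'|_{Z_-}$. Also $\rho0\simeq0$. The constant map $Z\to1\xrightarrow{0}B$ has the same two properties, so it is homotopic to $\rho$ by Proposition~\ref{prop:Z}. Restricting to $B$ shows that $\id_B$ is homotopic to $B\to1\xrightarrow{0}B$.
\end{proof}

This proves the existence part of Theorem~\ref{thm:main}. From now on we write $o=j0\colon 1\to N$, so that $(N,o,s)$ is the initial algebra and $(o,s)\colon1\sqcup N\to N$ is an equivalence.

\section{The Three Definitions Agree}\label{sec:compare}
With an initial algebra at hand, we can compare any other candidate to it by descent.

\subsection{Lawvere Implies Freyd and Peano}

\begin{proposition}\label{prop:forward}
A Lawvere natural number object is a Freyd and a Peano natural number object.
\end{proposition}

\begin{proof}
Initial objects are unique, so it suffices to treat $N$. We know that $(o,s)$ is an equivalence. For any object $X$, restriction along $1\xrightarrow{o}N\to N/s$ gives a map
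\[
\Map(N/s,X)\simeq\Map_{\End(\E)}\big((N,s),(X,\id)\big)\longrightarrow\Map(1,X).
\]
Its fiber over $b$ is the space of algebra morphisms from $N$ to $(X,b,\id)$, which is contractible. Hence $N/s\simeq1$, and $N$ is a Freyd natural number object.

By (D1), $o$ and $s$ are disjoint monomorphisms. Every algebra morphism into $N$ has a section, and a monomorphism with a section is an equivalence. So $N$ is a Peano natural number object.
\end{proof}

\subsection{Freyd and Peano Imply Lawvere}

\begin{lemma}\label{lem:compare}
Let $(P,o,s)$ be an algebra for which $(o,s)\colon1\sqcup P\to P$ is an equivalence. Then the algebra morphism $f\colon N\to P$ is a base change of a monomorphism $1\to P/s$.
\end{lemma}

\begin{proof}
The equivalences $(o,s)$ of $N$ and $P$ identify $\id_1\sqcup f$ with $f$. So by (D1) both squares
\[
\begin{tikzcd}
1 \arrow[r,"o"] \arrow[d] & N \arrow[d,"f"] & N \arrow[l,"s"'] \arrow[d,"f"] \\
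1 \arrow[r,"o"'] & P & P \arrow[l,"s"]
\end{tikzcd}
\]
are pullbacks. The right square and (D2) show that $f$ is the base change of the induced map $c\colon 1\simeq N/s\to P/s$ along the quotient map $q\colon P\to P/s$. Since $qo\simeq qfo\simeq c$, the left square now gives $1\times_{P/s}1\simeq1$, where both maps to $P/s$ are $c$. Thus the diagonal of $c$ is an equivalence, and $c$ is a monomorphism.
\end{proof}

\begin{proposition}\label{prop:backward}
A Freyd or Peano natural number object $(P,o,s)$ is a Lawvere natural number object.
\end{proposition}

\begin{proof}
We show that $f\colon N\to P$ is an equivalence. In the Freyd case $P/s\simeq1$, so by Lemma~\ref{lem:compare} the map $f$ is a base change of an equivalence.

In the Peano case, $o$ and $s$ are disjoint monomorphisms, so $a=(o,s)\colon1\sqcup P\to P$ is a monomorphism by (D1). It is also a morphism of algebras out of $(1\sqcup P,\iota_1,\iota_2a)$, where $\iota_1,\iota_2$ are the inclusions. Hence it is an equivalence. By Lemma~\ref{lem:compare} the algebra morphism $f$ is then a monomorphism, so it too is an equivalence.
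\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{An Application}\label{sec:application}
We finish by deducing the truncation statement from which the proof in \cite{Ras21} starts.

\subsection{The Loop Space is \texorpdfstring{$0$}{0}-Truncated}

\begin{corollary}
The objects $N$ and $Z\simeq N\sqcup N$ are $0$-truncated. In particular, the category $\tau_0\E$ of $0$-truncated objects has a natural number object.
\end{corollary}

\begin{proof}
Write $LX=X^{S^1}$ for the limit of the constant diagram on the circle. An object $X$ is $0$-truncated if and only if the evaluation $LX\to X$ is an equivalence. For a monomorphism $X\to X'$ we have $LX\simeq X\times_{X'}LX'$, as one checks on mapping spaces using that $S^1$ is connected.

Applied to $s$, this says that $(LN,Ls)\to(N,s)$ is Cartesian. By (D2) and $N/s\simeq1$, the map $LN\to N$ is a projection $N\times Q\to N$. Applied to $o$, it says that the fiber $Q$ is $L1\simeq1$. So $N$ is $0$-truncated, and it is then also initial among $0$-truncated algebras.

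Finally, $N'$ is an initial algebra by Remark~\ref{rem:symmetry}, so $Z_-\simeq N'\simeq N$ and $Z\simeq N\sqcup N$. By (D1), a coproduct of two $0$-truncated objects is $0$-truncated.
\end{proof}

\end{document}
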